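\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}
\newfloat{subroutine}{htbp}{los}
\floatname{subroutine}{Subroutine}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathbf{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\prox}{\mathbf{prox}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dom}{dom}

\title{AnPD: An Anchored Primal-Dual Method with Optimal Rates\\ and Point Convergence without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang, Sun, Yin and Ryu proved that ALiA, a linesearch-free linearized ADMM, converges to a saddle point when the linearized functions are convex and locally smooth. We introduce AnPD, a method for the same problems with the same oracle calls per iteration. It uses no linesearch, function values, operator norms or smoothness constants. Its primal and dual iterates converge for all finite convex linearized functions, differentiable or not, whereas we show that ALiA can fail on $|x|^{3/2}$. Under local smoothness, the objective error and the constraint violation decay at the optimal rate $O(L/k^2+\|[A\ B]\|/k)$. The same run attains the optimal rate for every H\"older exponent above an arbitrary positive threshold, and for the remaining exponents it can be made to lose only an arbitrarily slowly growing factor. Finally, we prove that the primal-dual stepsize ratio cannot be tuned away: no deterministic first-order method matches the guarantee of the best ratio in hindsight.
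\end{abstract}

\section{Introduction}
Linearized variants of the alternating direction method of multipliers (ADMM) solve constrained problems using only gradients, proximal maps and matrix-vector products. Their classical stepsize conditions involve global constants that are seldom known. Adaptive methods replace these constants by information gathered along the trajectory, and ALiA \cite{alia} does so without any backtracking. Its theory, however, requires locally Lipschitz gradients and gives no accelerated rate. We show that both restrictions can be removed at the same cost per iteration.

As in \cite{alia}, the problem is
\begin{equation}\label{eq:problem}
\begin{array}{ll}
\underset{x,\,y}{\mbox{minimize}} & F(x,y):=f_1(x)+f_2(x)+g_1(y)+g_2(y)\\
\mbox{subject to} & Ax+By=c,
\end{array}
\end{equation}
posed in finite-dimensional Euclidean spaces. The functions $f_1,g_1$ are closed, convex and proper (CCP). The functions $f_2,g_2$ are convex and finite everywhere, and we do not assume that they are differentiable.

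Write $w=(x,y)$ and $K=[A\ B]$, let $u$ be the multiplier, and let $|\cdot|$ be the Euclidean norm. Given a primal-dual ratio $\sigma>0$, we equip the space of points $z=(x,y,u)$ with the inner product $\ip{\cdot}{\cdot}$ whose norm is $\|z\|^2=|w|^2+|u|^2/\sigma$. Set
\[
f(z)=f_2(x)+g_2(y),\qquad h(z)=f_1(x)+g_1(y)+c^\top u,\qquad Mz=(K^\top u,\,-\sigma Kw).
\]
In this inner product,
\[
\nabla f(z)=(\nabla f_2(x),\nabla g_2(y),0),\qquad
\prox_{\gamma h}(z)=(\prox_{\gamma f_1}(x),\,\prox_{\gamma g_1}(y),\,u-\gamma\sigma c),
\]
where $\nabla$ denotes any fixed selection of subgradients. Our \textbf{An}chored \textbf{P}rimal-\textbf{D}ual method (AnPD) is the following.

\begin{algorithm}[H]
\caption{AnPD}\label{alg:main}
\begin{algorithmic}[1]
\Require Starting point $z^{-1}$, initial stepsize $\gamma_0>0$, ratio $\sigma>0$, damping $m\ge4$, and floors $\delta_0\ge\delta_1\ge\dots\ge0$ (by default all zero)
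\State $G^{-1}=\nabla f(z^{-1})+Mz^{-1}$, \quad $z^0=p^0=p^1=\prox_{\gamma_0h}(z^{-1}-\gamma_0G^{-1})$
\State $G^0=\nabla f(z^0)+Mz^0$, \quad $b^0=z^{-1}-z^0+\gamma_0(G^0-G^{-1})$
\State $r^0=4b^0$, \quad $a^0=z^0+5b^0$, \quad $\theta_0=\frac14$, \quad $Q_0=0$, \quad $S_0=\max\{\delta_0^2,\|b^0\|^2\}$, \quad $k_0=\infty$
\For{$k=1,2,\dots$}
\State $\theta_k=1/\big(4+(k-k_0)_+/m\big)$
\State $z^k=(1-\theta_k)z^{k-1}+\theta_kp^k$, \quad $G^k=\nabla f(z^k)+Mp^k$ \Comment{main iterate}
\State Obtain $\eta_k,t_k,\gamma_k$ and update $S_k,Q_k,k_0$ by Subroutine~\ref{sub:step}
\State $a^k=a^{k-1}-\eta_kr^{k-1}$ \Comment{anchor}
\State $p^{k+1}=\prox_{2\gamma_kh}(a^k-t_kr^{k-1}-2\gamma_kG^k)$ \Comment{parallel in $x,y,u$}
\State $b^k=\frac12(a^k-t_kr^{k-1}-p^{k+1})$, \quad $r^k=t_kr^{k-1}+b^k$ \Comment{momentum}
\EndFor
\end{algorithmic}
\end{algorithm}

Like ALiA, an iteration uses each of $\nabla f_2$, $\nabla g_2$, $\prox_{f_1}$, $\prox_{g_1}$, $A$, $B$, $A^\top$ and $B^\top$ once. The subroutine, given in Section~\ref{sec:method}, solves one scalar quadratic equation. If $b^0=0$, then $z^0$ is already a saddle point, so we assume $b^0\neq0$ throughout.

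\subsection{Preliminaries and notation}
The Lagrangian is $\Lag(w,u)=F(w)+u^\top(Kw-c)$, and $F^\star$ is the optimal value of \eqref{eq:problem}. The map $M$ is skew-adjoint, with operator norm
\[
\kappa:=\sqrt\sigma\,\|K\|.
\]
For $z=(w,u)$ and $z'=(w',u')\in\dom h$, define
\[
\gap(z,z'):=\Lag(w,u')-\Lag(w',u)=(f+h)(z)-(f+h)(z')+\ip{Mz'}{z}.
\]
This function is convex and lower semicontinuous in $z$, and it is antisymmetric on $\dom h\times\dom h$. A point $z^\star$ is a saddle point of $\Lag$ if and only if $\gap(z^\star,z)\le0$ for all $z\in\dom h$.

We write $s_+=\max\{s,0\}$. The notation $X\lesssim Y$ means $X\le CY$ for an \emph{absolute} constant $C$, which depends neither on the problem nor on the parameters of the method.

\subsection{ALiA and its guarantee}
Theorems 1 and 2 of \cite{alia} state that ALiA, with either of its two stepsize subroutines, converges to a saddle point if one exists and $f_2,g_2$ are \emph{locally smooth}, that is, have locally Lipschitz gradients. The accompanying rate is $\min_{k\le N}P_k=O(1/N)$, where
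\[
P_k:=\Lag(w^k,u^\star)-F^\star\ge0 .
\]
That paper closes with two questions: whether one can obtain rates for the objective value and the constraint residual, and whether one can adapt to $\sigma$. We take up both for the problem class \eqref{eq:problem}.

\subsection{Related works}
\paragraph{Linesearch-free primal-dual methods.}
The stepsize rules of \cite{golden,adgd} were carried over to primal-dual splitting in \cite{vladarean,latafat}, where $\|K\|$ is either known or found by backtracking. After ALiA, Chang, Deng and Yang \cite{chang} and Ou, Themelis and Latafat \cite{ou} gave fully linesearch-free methods that also cover nonlinear couplings. Both prove point convergence and ergodic $O(1/k)$ rates under local Lipschitz continuity. The accelerated rates of Soe and Vetrivel \cite{soe} rely on strong convexity. Beyond Lipschitz gradients, Oikonomidis et al.\ \cite{oikonomidis} prove point convergence and an $O(k^{-\nu})$ rate for adaptive proximal gradient methods with locally $\nu$-H\"older gradients, without a linear constraint. Atenas et al.\ \cite{atenas} treat merely continuous operators by a primal-dual linesearch.

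\paragraph{Accelerated and universal methods.}
With known constants, the rate $O(L/k^2+\|K\|/k)$ is due to Chen, Lan and Ouyang \cite{clo}, and it is optimal \cite{ouyangxu}. The closest earlier work on rates is that of Lan and Li \cite{lanli}, who attain this complexity without linesearch by building on the auto-conditioned fast gradient method \cite{lilan}. They assume global smoothness and fix a smoothing parameter from the target accuracy, and the curvature estimates of \cite{lilan} use function values. Luo \cite{luo} extends Nesterov's universal method \cite{nesterov} to affine constraints with a linesearch, and Sujanani, Ghadimi and Wolkowicz \cite{sujanani} give parameter-free augmented Lagrangian methods with inner solvers. For minimization without the coupling constraint, universal methods that need no target accuracy appear in \cite{jiang,kuruzov}; these also adapt to growth conditions, which we do not consider.

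\paragraph{Ideas used here.}
Evaluating the gradient at a running average follows \cite{cutkosky,joulani}. The proximal step of length $2\gamma_k$, analyzed through two consecutive subgradients of $h$, comes from the golden ratio algorithm \cite{golden}; it was combined with averaging in \cite{lilan}. Shrinking towards an anchor when the stepsize drops is the mechanism of dual averaging \cite{da}. Moving the anchor only under a relative error test is in the spirit of Solodov and Svaiter \cite{hpe}, and using the distance travelled as a length scale is in the spirit of \cite{dog,udog}. Our lower bound uses the standard resisting oracle technique \cite{ny,ouyangxu}.

\subsection{Contributions and organization}
Theorem~\ref{thm:conv} proves point convergence of AnPD with no smoothness assumption. Theorem~\ref{thm:rate} gives optimal rates for the same iterates, with local constants and a computable certificate. To our knowledge, neither was known for a linesearch-free method for \eqref{eq:problem} that uses no function values and no problem constants. Proposition~\ref{prop:alia} shows that Theorem~\ref{thm:conv} fails for ALiA itself, and Theorem~\ref{thm:sigma} shows that no method can compete with the best $\sigma$.

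Section~\ref{sec:method} gives the subroutine, the statements and an outline of the argument. Section~\ref{sec:proofs} proves the upper bounds, Section~\ref{sec:lower} proves the negative results, and Section~\ref{sec:conclusion} concludes.

\section{The anchored primal-dual method}\label{sec:method}

\subsection{Adaptive stepsize selection subroutine}
The subroutine keeps two scalars. The first, $Q_k$, bounds the discretization error accumulated so far. The second, $S_k$, is a budget for this error, which is replenished when the anchor moves. The stepsize is the largest one, up to a growth cap, that keeps the error within budget.

\begin{subroutine}[H]
\caption{Stepsize selection for AnPD}\label{sub:step}
With $r=r^{k-1}$ and $b=b^{k-1}$, compute
\begin{align*}
&\eta_k=\begin{cases}\theta_k/8&\text{if }\|r\|^2\ge4S_{k-1},\\0&\text{otherwise,}\end{cases}
\qquad \bar t_k=1-\frac{\theta_k}2,\qquad
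S_k=\max\big\{\delta_k^2,\ \bar t_kS_{k-1}+\eta_k\|r\|^2\big\},\\
&\omega_k=\frac{\theta_k}{(1-\theta_k)\theta_{k-1}},\qquad
v^k=\omega_k\big(b+\gamma_{k-1}(G^k-G^{k-1})\big),\qquad
\alpha_k=\tfrac12\|r+v^k\|^2+\tfrac12\|v^k\|^2,\\
&\beta_k=Q_{k-1}-\tfrac12\|b\|^2-(\tfrac12-\eta_k)\|r\|^2-\ip{v^k}{b+(1-\eta_k)r},\\
&t_k=\min\Big\{\bar t_k,\ \frac{2S_k}{\beta_k+\sqrt{\beta_k^2+4\alpha_kS_k}}\Big\}\qquad(\text{a zero denominator gives }+\infty),\\
&\gamma_k=t_k\omega_k\gamma_{k-1},\qquad Q_k=\alpha_kt_k^2+\beta_kt_k .
\end{align*}
If $t_k<\bar t_k$ and $k_0=\infty$, set $k_0=k$.
\end{subroutine}

We call iteration $k$ \emph{active} if $t_k<\bar t_k$. Thus $k_0$ is the first active iteration, and $\theta_k=\frac14$ for $k\le k_0$. Since $S_k>0$ and $\alpha_k\ge0$, the number $t_k$ is the largest $t\in(0,\bar t_k]$ with $\alpha_kt^2+\beta_kt\le S_k$. Therefore
\begin{equation}\label{eq:budget}
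Q_k\le S_k\quad\text{for all }k\ge0,\qquad\text{with equality if $k$ is active.}
\end{equation}

\begin{theorem}\label{thm:conv}
Let $f_1,g_1$ be CCP, let $f_2,g_2$ be convex and finite, and suppose that $\Lag$ has a saddle point. If $\delta_k\to0$, and in particular if $\delta_k\equiv0$, then the sequence $z^k=(x^k,y^k,u^k)$ generated by AnPD converges to a saddle point of $\Lag$.
\end{theorem}

To state the rates, fix a saddle point $z^\star=(w^\star,u^\star)$ and put
\[
R=\|z^0-z^\star\|+6\|b^0\|+\delta_0,\qquad
\lambda_k=\frac{\gamma_k}{\theta_k},\qquad
\rho_k=\frac{\sqrt{S_k}}{\lambda_k},\qquad
\nu_0=\frac1{m-3}.
\]
The method can compute $\rho_k$. For $\nu\in[0,1]$, let $L_\nu\in[0,\infty]$ be the smallest constant such that $\|\nabla f(z)-\nabla f(z')\|\le L_\nu\|z-z'\|^\nu$ on the closed ball of radius $12R$ about $z^\star$. The constant $L_0$ is always finite, because a finite convex function has bounded subgradients on bounded sets.

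\begin{theorem}\label{thm:rate}
Let $f_1,g_1$ be CCP, let $f_2,g_2$ be convex and finite, and let $z^\star$ be a saddle point of $\Lag$. For $\nu\in[0,1]$, let $\ell_{\nu,k}=1$ if $\nu\ge\nu_0$ and $\ell_{\nu,k}=(R/\delta_k)^{\nu_0-\nu}$ otherwise.
\begin{enumerate}
\item[(a)] For every $k\ge0$,
\[
\sqrt\sigma\,|Kw^k-c|\lesssim\rho_k,\qquad P_k\lesssim R\rho_k,\qquad
|F(w^k)-F^\star|\lesssim\Big(R+\frac{|u^\star|}{\sqrt\sigma}\Big)\rho_k .
\]
\item[(b)] For $k<k_0$ we have $\rho_k\le(6/7)^kR/\gamma_0$. For $k\ge k_0$ and every $\nu\in[0,1]$,
\[
\rho_k\lesssim \ell_{\nu,k}L_\nu R^\nu\,\theta_k^{(1+3\nu)/2}+\kappa R\,\theta_k,
\qquad\text{where }\theta_k=\frac{m}{k-k_0+4m}.
\]
\item[(c)] Whatever the value of $k_0$, for every $N\ge1$ and $\nu\in[0,1]$,
\[
\min_{k\le N}\rho_k\lesssim \ell_{\nu,N}L_\nu R^\nu\Big(\frac mN\Big)^{(1+3\nu)/2}+\frac{m\kappa R}{N}+\Big(\frac67\Big)^{N/2}\frac R{\gamma_0}.
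\]
\item[(d)] If $L_1<\infty$ and $\delta_k\to0$, then $\rho_k=o(1/k)$. If also $K=0$, then $\rho_k=o(1/k^2)$.
\end{enumerate}
\end{theorem}

For example, take the hypotheses of \cite{alia}, $m=4$ and $\delta_k\equiv0$. After an initial phase of geometric decay, the objective error and the constraint violation at the current iterate $z^k$ are
\[
O\Big(\frac{L_1}{n^2}+\frac{\sqrt\sigma\,\|K\|}{n}\Big),\qquad n=k-k_0+1 .
\]

\paragraph{Discussion: Optimality.}
For $\nu\ge\nu_0$ and fixed $m$, the bound on $P_k$ has order $L_\nu R^{1+\nu}k^{-(1+3\nu)/2}+\kappa R^2/k$. In high dimension the first term is unimprovable already for $K=0$, even for methods that know $\nu$ and $L_\nu$ \cite{ny,guzman}. The second is unimprovable by Theorem~\ref{thm:sigma} below, applied with $D_w=R$ and $D_u=\sqrt\sigma R$.

\paragraph{Discussion: The initial stepsize.}
Let $D=\|z^{-1}-z^\star\|$, and let $L$ be a $\nu$-H\"older constant of $\partial f$ on the ball of radius $2D$ about $z^\star$. Suppose that $\gamma_0(\kappa+LD^{\nu-1})\le1$. Nonexpansiveness of the proximal map gives $\|z^0-z^\star\|\le2D$. Hence $\|b^0\|\le6D$ and $R\le38D+\delta_0$. So every sufficiently small $\gamma_0$ gives $R\lesssim D+\delta_0$. By (c), choosing $\gamma_0$ much too small costs only an additive $O(\log(1/\gamma_0))$ iterations.

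\paragraph{Discussion: The parameters $m$ and $\delta_k$.}
With $\delta_k\equiv0$, a single run converges and is optimal for all $\nu\in[1/(m-3),1]$ at once, with no logarithmic factor. The floors matter only for smaller $\nu$, including the nondifferentiable case $\nu=0$. A constant positive floor gives the optimal order in $k$ for every $\nu\in[0,1]$, but Theorem~\ref{thm:conv} then does not apply. A positive floor that tends to zero keeps Theorem~\ref{thm:conv} and loses the factor $\ell_{\nu,k}$, which may grow as slowly as one likes.

\subsection{Proof sketch of Theorems~\ref{thm:conv} and \ref{thm:rate}}
The argument rests on two lemmas. The first is a descent property of the anchor, and it uses convexity alone.

\begin{lemma}\label{lem:descent}
Let $\U_k(z)=\|a^k-z\|^2+\frac14S_k$. For all $k\ge0$ and $z\in\dom h$,
\begin{align}
\|a^{k+1}-z\|^2+\tfrac14\eta_{k+1}\|r^k\|^2&\le\|a^k-z\|^2-2\eta_{k+1}\lambda_k\gap(z^k,z),\label{eq:fejer}\\
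\U_{k+1}(z)&\le\U_k(z)-2\eta_{k+1}\lambda_k\gap(z^k,z).\label{eq:lyap}
\end{align}
Moreover, $S_k\le4R^2$ and $\|z^k-z^\star\|\le4R$.
\end{lemma}

Without smoothness the stepsizes need not stay away from zero. The second lemma replaces such a bound: the stepsize is cut only when the certificate $\rho_k$ is already small.

\begin{lemma}\label{lem:active}
If $k$ is active and $L_\nu<\infty$, then
\[
\rho_k\lesssim\kappa\sqrt{S_k}\,\theta_k\qquad\text{or}\qquad \rho_k\lesssim L_\nu S_k^{\nu/2}\,\theta_k^{(1+3\nu)/2}.
\]
\end{lemma}

The reason no function values are needed is as follows. Acceleration relies on the Bregman distances of $f$ between consecutive iterates, which the method cannot see. We prove a gap inequality that holds for every comparison point and test it at $z^k$ itself, where the gap is zero. This bounds a weighted sum of the unseen Bregman distances by a multiple of $S_k$. Cocoercivity then bounds the gradient differences, and so a small stepsize cannot exhaust the budget.

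\subsection{Limits of adaptivity}
The abstract and conclusion of \cite{alia} describe its result as requiring only convexity and differentiability, while its theorems assume local smoothness. That assumption cannot be dropped.

\begin{proposition}\label{prop:alia}
Consider \eqref{eq:problem} with $x,y\in\R$, $f_2(x)=\frac23|x|^{3/2}$, $f_1=g_1=g_2=0$, $A=0$, $B=1$ and $c=0$. Run ALiA with $\sigma=1$, either subroutine of \cite{alia}, and any admissible value of its parameter $\varepsilon$. There are a starting point and an initial stepsize for which $y^k\ge\frac34$ for all $k$. In particular, no cluster point is feasible.
\end{proposition}

A related failure of purely primal linesearch tests is exhibited in \cite{atenas}.

We turn to $\sigma$. Suppose that $f=0$, $z^{-1}=0$, $m=4$, $\delta_k\equiv0$ and $\gamma_0=1/\kappa$. Theorem~\ref{thm:rate} bounds the objective error at the iterate with the smallest $\rho_k$, $k\le N$, by a constant times
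\begin{equation}\label{eq:sigma}
\frac{\|K\|}{N}\Big(\sqrt\sigma\,|w^\star|^2+\frac{|u^\star|^2}{\sqrt\sigma}\Big).
\end{equation}
The infimum over $\sigma$ is $2\|K\||w^\star||u^\star|/N$. An ideal adaptive rule would attain this value without knowing $|u^\star|/|w^\star|$. No such rule exists.

\begin{theorem}\label{thm:sigma}
Let $N\ge1$ and $\Lambda,D_w,D_u>0$. Consider any deterministic method that knows all the data of \eqref{eq:problem} except $B$, makes $N$ queries $(y,u)\mapsto(By,B^\top u)$, and returns a point $\hat w$. There are two instances with $\|K\|\le\Lambda$ and $f_2=g_2=0$, having saddle points with
\[
(|w^\star|,|u^\star|)=(D_w,0)\qquad\text{and}\qquad(|w^\star|,|u^\star|)=(0,D_u)
\]
respectively, on which the two errors of the method add up to at least
\[
\frac{\Lambda D_wD_u}{8(N+1)}.
\]
This holds both for the error $|F(\hat w)-F^\star|$ and for the error $\Lag(\hat w,u^\star)-F^\star$.
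\end{theorem}

Thus no method guarantees an error of $C_N\|K\||w^\star||u^\star|$, for any constant $C_N$. Moreover, a guarantee of the form $\frac{\|K\|}{N}(c_1|w^\star|^2+c_2|u^\star|^2)$ forces $c_1D_w^2+c_2D_u^2\ge D_wD_u/16$ for all $D_w,D_u$, that is, $c_1c_2\ge2^{-10}$. Up to an absolute constant, such a guarantee is no better than \eqref{eq:sigma} with $\sigma=c_1/c_2$. The theorem concerns worst-case bounds, and it does not exclude convergent rules for $\sigma$ that help in practice.

\section{Proof of Theorems~\ref{thm:conv} and \ref{thm:rate}}\label{sec:proofs}
We first record some consequences of the updates. The sequence $\theta_k$ is nonincreasing, $\theta_k\le\frac14$, and $\sum_k\theta_k=\infty$. Hence $\omega_k\le\frac43$ and $\bar t_k\ge\frac78$. The update of $\gamma_k$ reads
\begin{equation}\label{eq:lambda}
(1-\theta_k)\lambda_k=t_k\lambda_{k-1}.
\end{equation}
In particular,
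\begin{equation}\label{eq:inactive}
\lambda_k\ge(1+\theta_k/2)\lambda_{k-1}\qquad\text{if $k$ is not active.}
\end{equation}
Since $\theta_k/\theta_{k-1}\ge1-\theta_k/m$, Bernoulli's inequality gives $(\theta_k/\theta_{k-1})^m\ge1-\theta_k$. Also $\bar t_k^{\,2}\ge1-\theta_k$. Together these give $\bar t_k/(1-\theta_k)\ge(\theta_{k-1}/\theta_k)^{m/2}$, and so
\begin{equation}\label{eq:growth}
\lambda_k\ge\lambda_i\Big(\frac{\theta_i}{\theta_k}\Big)^{m/2}\prod_{l=i+1}^k\frac{t_l}{\bar t_l}\qquad(0\le i\le k).
\end{equation}
The proximal step and the initialization give, for all $k\ge0$,
\begin{equation}\label{eq:prox}
\xi^{k+1}:=\frac{b^k}{\gamma_k}-G^k\in\partial h(p^{k+1}),\qquad p^{k+1}=a^k-r^k-b^k .
\end{equation}
Let $\mu_k=1-\eta_k-t_k$. Then $3\eta_k\le\frac38\theta_k\le\mu_k\le1$.

When a single iteration $k\ge1$ is under discussion, we write $r=r^{k-1}$ and $b=b^{k-1}$, and we drop the index $k$ from $t,\theta,\eta,\mu,\omega,v$. From \eqref{eq:prox} and the definitions of $v$, $\alpha_k$ and $\beta_k$,
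\begin{gather}
\gamma_k(G^k+\xi^k)=tv,\qquad p^k-p^{k+1}=2b^k-b-\mu r,\label{eq:ident}\\
Q_k=tQ_{k-1}-\tfrac t2\|b\|^2-\tfrac t2(\mu-\eta)\|r\|^2+\|tv\|^2-\ip{tv}{b+\mu r}.\label{eq:Q}
\end{gather}
Finally, define the Bregman distances and their discounted sum by
\[
D_k=f(z^{k-1})-f(z^k)-\ip{\nabla f(z^k)}{z^{k-1}-z^k}\ge0,\qquad
\bar D_0=0,\quad \bar D_k=(1-\theta_k)(\bar D_{k-1}+D_k).
\]

\subsection{Proof of Lemma~\ref{lem:descent}}
The following inequality explains the definition of $Q_k$.

\begin{lemma}\label{lem:gap}
For all $k\ge0$ and $z\in\dom h$,
\[
\lambda_k\big(\gap(z^k,z)+\bar D_k\big)\le\ip{r^k}{a^k-z}-\tfrac12\|r^k\|^2-\tfrac12\|b^k\|^2+Q_k .
\]
\end{lemma}
\begin{proof}
For $k=0$, convexity and \eqref{eq:prox} give $\gap(z^0,z)\le\ip{b^0}{z^0-z}/\gamma_0$. Since $\lambda_0=4\gamma_0$, we obtain $\lambda_0\gap(z^0,z)\le\ip{r^0}{a^0-z}-20\|b^0\|^2$, which implies the claim.

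Let $k\ge1$. From $z^k=(1-\theta)z^{k-1}+\theta p^k$, convexity of $f$ and $h$, and skew-adjointness of $M$,
\begin{align*}
f(z^k)-(1-\theta)f(z^{k-1})-\theta f(z)&\le\theta\ip{\nabla f(z^k)}{p^k-z}-(1-\theta)D_k,\\
h(z^k)-(1-\theta)h(z^{k-1})-\theta h(z)&\le\theta\big(h(p^k)-h(z)\big),\\
\ip{Mz}{z^k}-(1-\theta)\ip{Mz}{z^{k-1}}&=\theta\ip{Mp^k}{p^k-z}.
\end{align*}
Add these, multiply by $\lambda_k$, and use \eqref{eq:lambda}:
\[
\lambda_k\big(\gap(z^k,z)+\bar D_k\big)\le
\underbrace{t\lambda_{k-1}\big(\gap(z^{k-1},z)+\bar D_{k-1}\big)}_{\mathrm{(I)}}
+\underbrace{\gamma_k\big(\ip{G^k}{p^k-z}+h(p^k)-h(z)\big)}_{\mathrm{(II)}} .
\]
The induction hypothesis and $a^{k-1}=a^k+\eta r$ give
\[
\mathrm{(I)}\le t\ip{r}{a^k-z}-\tfrac t2(1-2\eta)\|r\|^2-\tfrac t2\|b\|^2+tQ_{k-1}.
\]
Next, $h(p^k)-h(z)\le\ip{\xi^k}{p^k-p^{k+1}}+\ip{\xi^{k+1}}{p^{k+1}-z}$. By \eqref{eq:prox} and \eqref{eq:ident},
\begin{align*}
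\mathrm{(II)}&\le\ip{b^k}{a^k-tr-2b^k-z}+\ip{tv}{2b^k-b-\mu r}\\
&\le\ip{b^k}{a^k-z}-t\ip{b^k}{r}-\|b^k\|^2+\|tv\|^2-\ip{tv}{b+\mu r},
\end{align*}
where we used $2\ip{tv}{b^k}\le\|tv\|^2+\|b^k\|^2$. Since $r^k=tr+b^k$,
\[
-t\ip{b^k}{r}-\|b^k\|^2=-\tfrac12\|r^k\|^2-\tfrac12\|b^k\|^2+\tfrac{t^2}2\|r\|^2 .
\]
Adding the bounds on (I) and (II) and comparing with \eqref{eq:Q} completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Inequality \eqref{eq:fejer} is trivial if $\eta_{k+1}=0$. Otherwise $Q_k\le S_k\le\frac14\|r^k\|^2$, and Lemma~\ref{lem:gap} gives
\[
\ip{r^k}{a^k-z}\ge\lambda_k\gap(z^k,z)+\tfrac14\|r^k\|^2 .
\]
Expanding $\|a^k-\eta_{k+1}r^k-z\|^2$ and using $\eta_{k+1}\le\frac14$ proves \eqref{eq:fejer}. Since $\delta_{k+1}^2\le\delta_k^2\le S_k$, we have $S_{k+1}\le S_k+\eta_{k+1}\|r^k\|^2$, and \eqref{eq:lyap} follows.

As $\gap(z^k,z^\star)\ge0$, we get $\U_k(z^\star)\le\U_0(z^\star)\le R^2$, so $S_k\le4R^2$. Lemma~\ref{lem:gap} at $z^\star$ gives
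\[
\|a^k-r^k-z^\star\|^2+\|b^k\|^2\le\|a^k-z^\star\|^2+2S_k\le8R^2 .
\]
By \eqref{eq:prox}, $\|p^{k+1}-z^\star\|\le4R$ for all $k\ge0$. Each $z^k$ is a convex combination of these points.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:active}}
We need three auxiliary estimates. The first says that $\sqrt{S_k}$ is the local length scale of the method.

\begin{lemma}\label{lem:scale}
For all $k\ge0$,
\[
\|z^k-a^k\|^2+\|r^k\|^2+\|b^k\|^2+\lambda_k\bar D_k\lesssim S_k .
\]
Consequently,
\begin{equation}\label{eq:cert}
\gap(z^k,z)\lesssim\rho_k\big(\|z-z^k\|+\sqrt{S_k}\big)\qquad\text{for all }z\in\dom h .
\end{equation}
\end{lemma}
\begin{proof}
Let $H_k=\|z^k-a^k\|^2$. Lemma~\ref{lem:gap} at $z=z^k$ and \eqref{eq:budget} give
\begin{equation}\label{eq:self}
\tfrac12\|r^k\|^2+\tfrac12\|b^k\|^2+\lambda_k\bar D_k\le\|r^k\|\sqrt{H_k}+S_k .
\end{equation}
Hence $(\|r^k\|+\|b^k\|)^2\le4\|r^k\|\sqrt{H_k}+4S_k\le\frac14H_k+16\|r^k\|^2+4S_k$. For $k\ge1$, \eqref{eq:prox} gives
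\[
z^k-a^k=(1-\theta)(z^{k-1}-a^{k-1})-\theta\big((1-\eta/\theta)r+b\big),
\]
and the definition of $\eta$ gives $\theta\|r\|^2\le4\theta S_{k-1}+8\eta\|r\|^2$. By convexity of $\|\cdot\|^2$,
\[
H_k\le(1-\theta)H_{k-1}+\theta(\|r\|+\|b\|)^2\le(1-\tfrac34\theta)H_{k-1}+68\,\theta S_{k-1}+128\,\eta\|r\|^2 .
\]
If $H_{k-1}\le272S_{k-1}$, the right side is at most $272(\bar t_kS_{k-1}+\eta\|r\|^2)\le272S_k$. Since $H_0\le25S_0$, we have $H_k\le272S_k$ for all $k$. The other three terms are bounded by \eqref{eq:self} and $\|r^k\|\sqrt{H_k}\le\frac14\|r^k\|^2+H_k$. Finally, Lemma~\ref{lem:gap} gives $\lambda_k\gap(z^k,z)\le\|r^k\|\|a^k-z\|+S_k$, which proves \eqref{eq:cert}.
\end{proof}

The second estimate shows that only changes in $G^k$ can add to the error.

\begin{lemma}\label{lem:diss}
For $k\ge1$, let $N_k=\|b^{k-1}\|+\mu_k\|r^{k-1}\|$ and $e^k=\gamma_k(G^k-G^{k-1})$, and let $N_0=0$. Then, for $k\ge1$,
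\begin{gather}
Q_k\le t_kQ_{k-1}-\tfrac{t_k}{36}N_k^2+\|e^k\|^2+2\|e^k\|N_k,\label{eq:diss}\\
\|p^k-p^{k-1}\|\le2N_k+N_{k-1},\qquad N_k^2+N_{k-1}^2\lesssim S_k .\label{eq:N}
\end{gather}
\end{lemma}
\begin{proof}
Substituting $tv=t\omega b+e^k$ into \eqref{eq:Q} gives
\[
Q_k=tQ_{k-1}+tJ+\|e^k\|^2+\ip{e^k}{(2t\omega-1)b-\mu r},
\]
where
\[
J=\big(t\omega^2-\omega-\tfrac12\big)\|b\|^2-\tfrac12(\mu-\eta)\|r\|^2-\omega\mu\ip{b}{r}.
\]
We have $\mu-\eta\ge\frac23\mu$ and $-\omega\mu\ip br\le\omega^2\mu\|b\|^2+\frac\mu4\|r\|^2$. With $t+\mu\le1$ and $\omega\le\frac43$, this yields
\[
J\le\big(\omega^2-\omega-\tfrac12\big)\|b\|^2-\tfrac\mu{12}\|r\|^2\le-\tfrac1{18}\big(\|b\|^2+\mu\|r\|^2\big)\le-\tfrac1{36}N_k^2 .
\]
Since $|2t\omega-1|\le2$, we obtain \eqref{eq:diss}. The first part of \eqref{eq:N} follows from \eqref{eq:ident} and $p^1=p^0$. The second follows from Lemma~\ref{lem:scale} and $S_{i-1}\le\frac87S_i$.
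\end{proof}

The third is a standard local form of cocoercivity; compare \cite{oikonomidis}.

\begin{lemma}\label{lem:coco}
Let $\Delta_k=\|\nabla f(z^k)-\nabla f(z^{k-1})\|$. If $L_\nu<\infty$, then $(\Delta_k/2)^{1+\nu}\le L_\nu D_k^\nu$ for $k\ge1$, with the convention $0^0=1$.
\end{lemma}
\begin{proof}
We may assume $\nu>0$ and $\Delta_k>0$. The convex function $\phi=f-\ip{\nabla f(z^k)}{\cdot}$ is minimized at $z^k$. Let $s=(\Delta_k/(2L_\nu))^{1/\nu}$, so that $s\le\|z^k-z^{k-1}\|\le8R$. Let $d=(\nabla f(z^{k-1})-\nabla f(z^k))/\Delta_k$. The point $z'=z^{k-1}-sd$ lies within $12R$ of $z^\star$, and therefore
\[
D_k\ge\phi(z^{k-1})-\phi(z')\ge s\ip{\nabla f(z')-\nabla f(z^k)}{d}\ge s(\Delta_k-L_\nu s^\nu)=s\Delta_k/2 .
\]
Raising this to the power $\nu$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:active}]
Fix an active $k$. For $0\le i\le k$ define
\[
W_i=\prod_{l=i+1}^kt_l,\qquad \pi_i=\prod_{l=i+1}^k\frac{t_l}{\bar t_l},\qquad \zeta_i=\prod_{l=i+1}^k(1-\theta_l).
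\]
From $S_l\ge\bar t_lS_{l-1}$ and \eqref{eq:lambda},
\begin{equation}\label{eq:weights}
W_iS_i\le\pi_iS_k\le S_k,\qquad W_i\lambda_i=\zeta_i\lambda_k .
\end{equation}

\emph{Step 1: a window in which the stepsizes are at most $2\gamma_k$.}
The sequence $\pi_i$ is nondecreasing and $\pi_k=1$. Let $j$ be the smallest index in $\{1,\dots,k\}$ with $\pi_j\ge\frac12$. Then
\begin{equation}\label{eq:old}
W_{j-1}Q_{j-1}\le\tfrac12S_k .
\end{equation}
Indeed, either $j=1$ and $Q_0=0$, or $\pi_{j-1}<\frac12$ and we use \eqref{eq:budget} and \eqref{eq:weights}. By \eqref{eq:growth} and $m\ge4$,
\begin{equation}\label{eq:window}
\theta_i\gamma_i\le2\theta_k\gamma_k\quad\text{and}\quad\gamma_i\le2\gamma_k\qquad(j\le i\le k).
\end{equation}
For $j<i\le k$ we also have $t_i\ge\bar t_i\pi_{i-1}\ge\frac7{16}$. We make no claim about the size of $t_j$.

\emph{Step 2: the window uses half of the budget.}
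Put
\[
E=\sum_{i=j}^kW_i\|e^i\|^2,\qquad T=\sum_{i=j+1}^kW_iN_i^2,\qquad Z=S_k+T .
\]
By \eqref{eq:N} and \eqref{eq:weights}, $W_j(N_j^2+N_{j-1}^2)\lesssim S_k$. For $i>j$ we have $W_i\le\frac{16}7W_{i-1}$. Hence
\begin{equation}\label{eq:Z}
\sum_{i=j}^kW_i(N_i^2+N_{i-1}^2)\lesssim Z .
\end{equation}
Multiply \eqref{eq:diss} at index $i$ by $W_i$ and sum over $j\le i\le k$. The terms in $Q$ telescope because $W_it_i=W_{i-1}$. Using $Q_k=S_k$, \eqref{eq:old}, the Cauchy--Schwarz inequality and \eqref{eq:Z}, we find
\[
\tfrac12S_k+\tfrac7{576}T\le E+2\sum_{i=j}^kW_i\|e^i\|N_i\lesssim E+\sqrt{EZ}.
\]
Thus $Z\lesssim E$.

\emph{Step 3: separating the two sources of error.}
We have $\|e^i\|\le\gamma_i\Delta_i+\gamma_i\kappa\|p^i-p^{i-1}\|$. For $j\le i\le k$, \eqref{eq:weights} and \eqref{eq:window} give $W_i\gamma_i^2=\zeta_i\lambda_k\theta_i\gamma_i\le2\zeta_i\gamma_k^2$. Together with \eqref{eq:N}, \eqref{eq:window} and \eqref{eq:Z}, this gives an absolute constant $C$ such that
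\[
Z\le C\gamma_k^2\sum_{i=1}^k\zeta_i\Delta_i^2+C\kappa^2\gamma_k^2Z .
\]
If $C\kappa^2\gamma_k^2\ge\frac12$, then $1/\lambda_k\lesssim\kappa\theta_k$, which is the first alternative of the lemma. Otherwise, since $\gamma_k=\theta_k\lambda_k$,
\begin{equation}\label{eq:gradpart}
S_k\le Z\lesssim\theta_k\lambda_k^2\sum_{i=1}^k\theta_k\zeta_i\Delta_i^2 .
\end{equation}

\emph{Step 4: the gradient differences.}
The weights $\theta_k\zeta_i$ have sum at most $1$, because $\theta_k\zeta_i\le\theta_i\zeta_i=\zeta_i-\zeta_{i-1}$. Also $\bar D_k=\sum_{i=1}^k(1-\theta_i)\zeta_iD_i$, so Lemma~\ref{lem:scale} gives $\sum_{i=1}^k\zeta_iD_i\lesssim S_k/\lambda_k$. By Lemma~\ref{lem:coco} and Jensen's inequality for the exponent $2\nu/(1+\nu)\le1$,
\[
\sum_{i=1}^k\theta_k\zeta_i\Delta_i^2\le4L_\nu^{\frac2{1+\nu}}\Big(\sum_{i=1}^k\theta_k\zeta_iD_i\Big)^{\frac{2\nu}{1+\nu}}
\lesssim L_\nu^{\frac2{1+\nu}}\Big(\frac{\theta_kS_k}{\lambda_k}\Big)^{\frac{2\nu}{1+\nu}} .
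\]
Insert this into \eqref{eq:gradpart} and raise to the power $(1+\nu)/2$. The result is $S_k^{(1-\nu)/2}\lesssim L_\nu\lambda_k\theta_k^{(1+3\nu)/2}$, which is the second alternative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
By \eqref{eq:fejer} at $z^\star$, the numbers $\epsilon_k=\eta_k\|r^{k-1}\|^2$ are summable. For $k>j$, the update of $S_k$ gives
\[
(S_k-\delta_j^2)_+\le(1-\theta_k/2)(S_{k-1}-\delta_j^2)_++\epsilon_k .
\]
Since $\sum_k\theta_k=\infty$, we get $\limsup_kS_k\le\delta_j^2+\sum_{k>j}\epsilon_k$ for every $j$. Hence $S_k\to0$, and $z^k-a^k\to0$ by Lemma~\ref{lem:scale}.

Next we show that $\liminf_k\rho_k=0$. If only finitely many iterations are active, then $\lambda_k\to\infty$ by \eqref{eq:inactive}, so $\rho_k\to0$. Otherwise $\theta_k\to0$, and Lemma~\ref{lem:active} with $\nu=0$ gives $\rho_k\lesssim\kappa R\theta_k+L_0\sqrt{\theta_k}\to0$ along the active iterations.

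The sequence $z^k$ is bounded, so along some subsequence $\rho_k\to0$ and $z^k\to z^\infty$. By \eqref{eq:cert} and lower semicontinuity, $\gap(z^\infty,z)\le0$ for all $z\in\dom h$. Thus $z^\infty$ is a saddle point. By \eqref{eq:fejer}, $\|a^k-z^\infty\|$ is nonincreasing, and it tends to zero along the subsequence. Therefore $a^k\to z^\infty$, and so $z^k\to z^\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
It remains to control $\rho_k$ between active iterations. For this we use an earlier iterate in place of the saddle point.

\begin{lemma}\label{lem:quiet}
If $j\le k$ and none of the iterations $j+1,\dots,k$ is active, then $\rho_k\lesssim\rho_j$.
\end{lemma}
\begin{proof}
Let $V=\max_{j\le i\le k}\U_i(z^j)$. By Lemma~\ref{lem:scale}, $\U_j(z^j)\lesssim S_j$, and $\|z^i-z^j\|+\sqrt{S_j}\lesssim\sqrt V$ for $j\le i\le k$. Antisymmetry and \eqref{eq:cert} give
\[
-\gap(z^i,z^j)=\gap(z^j,z^i)\lesssim\rho_j\sqrt V .
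\]
By \eqref{eq:inactive}, $\eta_{i+1}\lambda_i\le\frac14(\lambda_{i+1}-\lambda_i)$ for $j\le i<k$. Summing \eqref{eq:lyap} with $z=z^j$ therefore gives $V\lesssim S_j+\lambda_k\rho_j\sqrt V$. Since $\sqrt{S_j}=\lambda_j\rho_j\le\lambda_k\rho_j$, we conclude that $\sqrt{S_k}\le2\sqrt V\lesssim\lambda_k\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) For every $u$, we have $\gap(z^k,(w^\star,u))=F(w^k)-F^\star+u^\top(Kw^k-c)$. Apply \eqref{eq:cert} and let $u$ tend to infinity in the direction of $Kw^k-c$. This gives $|Kw^k-c|\lesssim\rho_k/\sqrt\sigma$. Taking $u=u^\star$ and using Lemma~\ref{lem:descent} gives $P_k\lesssim R\rho_k$. The third bound follows from $F(w^k)-F^\star=P_k-(u^\star)^\top(Kw^k-c)$.

(b) For $k<k_0$, \eqref{eq:lambda} gives $\lambda_k=4\gamma_0(7/6)^k$, and $\sqrt{S_k}\le2R$. Now let $k\ge k_0$, and let $j\le k$ be the last active iteration. Lemma~\ref{lem:quiet} and \eqref{eq:growth} give
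\[
\rho_k\lesssim\rho_j\qquad\text{and}\qquad
\rho_k\le\frac{2R}{\lambda_k}\le2\rho_j\frac R{\sqrt{S_j}}\Big(\frac{\theta_k}{\theta_j}\Big)^{m/2}.
\]
Taking a weighted geometric mean, we get
\[
\rho_k\lesssim\rho_j\Big(\frac R{\sqrt{S_j}}\Big)^s\Big(\frac{\theta_k}{\theta_j}\Big)^{sm/2}\qquad\text{for all }s\in[0,1].
\]
We may assume $L_\nu<\infty$ and apply Lemma~\ref{lem:active} at $j$. In its first alternative, $s=1$ gives $\rho_k\lesssim\kappa R\theta_k$. In the second, take $s=\max\{\nu,\nu_0\}$. Then $sm=3s+(m-3)s\ge3\nu+1$, so
\[
\rho_k\lesssim L_\nu R^\nu\Big(\frac R{\sqrt{S_j}}\Big)^{s-\nu}\theta_k^{(1+3\nu)/2}.
\]
The claim follows because $\sqrt{S_j}\ge\delta_j\ge\delta_k$.

(c) Apply (b) at $k=N$ if $k_0\le N/2$, and at $k=\lfloor N/2\rfloor$ otherwise.

(d) If $k_0=\infty$, the decay is geometric. Otherwise, with $j$ as in (b), Lemma~\ref{lem:active} gives $1/\lambda_j\lesssim\kappa\theta_j+L_1\theta_j^2$. By \eqref{eq:growth}, $1/\lambda_k\lesssim\kappa\theta_k+L_1\theta_k^2$. We showed in the proof of Theorem~\ref{thm:conv} that $S_k\to0$, and the claim follows.
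\end{proof}

\section{Proof of Proposition~\ref{prop:alia} and Theorem~\ref{thm:sigma}}\label{sec:lower}

\subsection{Proof of Proposition~\ref{prop:alia}}
In this subsection we use the notation of \cite{alia}. On the given problem, ALiA reads
\begin{gather*}
x^{k+1}=x^k-\gamma_{k+1}f_2'(x^k),\qquad
u^{k+1}=u^k+\gamma_{k+1}\big(y^k+\chi(y^k-y^{k-1})\big),\\
y^{k+1}=y^k-\gamma_{k+1}u^{k+1},
\end{gather*}
where $\chi=2$ in its first subroutine and $\chi=\varphi=(1+\sqrt5)/2$ in its second. The stepsize $\gamma_{k+1}$ is the minimum of four terms: a growth term ($\frac32\gamma_k$ or $\varphi\gamma_k$), a coupling term, $\Gamma_x$ and $\Gamma_y$.

Here $0<\varepsilon<\frac14$, $a_{k+1}=0$, and $b_{k+1},|\lambda^B_{k+1}|,|\mu^B_{k+1}|\le1$. Hence the coupling term, and $\Gamma_y$ in the first subroutine, are bounded below by a positive constant. In the second subroutine, the cubic defining $\Gamma_y$ is at most $\varphi^3\gamma_k+2\varphi^4\gamma_k^2-\frac14$ on $[0,\varphi\gamma_k]$. So there is $\bar\gamma>0$ such that, whenever $\gamma_k\le\bar\gamma$, the stepsize $\gamma_{k+1}$ is the minimum of the growth term and $\Gamma_x$.

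In one dimension $L_{x,k}=\ell_{x,k}$. If $s=\gamma_k\ell_{x,k}\in[1,2]$, then $\Gamma_x=\gamma_k\psi(s)$, where $\psi(s)$ equals
\[
\frac{1-2\varepsilon}{2\Big(s+\sqrt{s^2+\frac{2-4\varepsilon}3(s^2-2s)}\Big)}
\qquad\text{or}\qquad
\frac{1-2\varepsilon}{\varphi s+\sqrt{\varphi^2s^2+2(1-2\varepsilon)(s^2-2s)}},
\]
respectively. In both cases $\psi\colon[1,2]\to(0,1)$ is continuous, so there is $\tau\in(0,1)$ with $\tau=\psi(1+\tau)$.

Take a small $d>0$ and start from $(x^0,y^0,u^0)=(d^2,1,0)$. At $k=0$ the curvature estimates vanish and $\Gamma_x=+\infty$, so we can choose $\gamma_0$ to make $\gamma_1=(1+\tau^2)d$. We claim that
\[
\gamma_k=(1+\tau^2)d\,\tau^{k-1},\qquad x^k=d^2(-\tau^2)^k\qquad(k\ge1).
\]
Indeed, if $\gamma_k=(1+\tau^2)|x^{k-1}|^{1/2}$, then $x^k=-\tau^2x^{k-1}$ and $\gamma_k\ell_{x,k}=1+\tau$. Hence $\gamma_{k+1}=\tau\gamma_k=(1+\tau^2)|x^k|^{1/2}$.

Choose $d$ so small that $\gamma_1\le\bar\gamma$ and $\sum_{k\ge1}\gamma_k\le\frac14$. If $|y^i-1|\le\frac14$ for all $i\le k$, then $|u^i|\le\frac34$ for all $i\le k+1$, and so $|y^{k+1}-1|\le\frac3{16}$. By induction, $y^k\ge\frac34$ for all $k$. \qed

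\subsection{Proof of Theorem~\ref{thm:sigma}}
Let $x\in\R$ and $y,u\in\R^{2N+1}$. Fix a unit vector $e_1$ and set
\[
s=\frac{D_w}{\sqrt{N+1}},\qquad q=\frac{\Lambda D_u}{2D_w},\qquad f_1(x)=\frac q2(x-s)^2,\qquad g_1=0,\qquad A=\frac\Lambda2e_1,\qquad c=0 .
\]
The two instances share these data and differ only in $B$.

\paragraph{Answering the queries.}
We build orthonormal systems $e_1,\dots,e_{N+1}$ and $\tilde e_1,\dots,\tilde e_N$ as the method runs. On receiving the $n$-th query $(y^n,u^n)$, choose unit vectors
\[
\tilde e_n\perp y^1,\dots,y^n,\tilde e_1,\dots,\tilde e_{n-1},\qquad e_{n+1}\perp u^1,\dots,u^n,e_1,\dots,e_n,
\]
and answer with the matrix $\frac\Lambda2\sum_{i\le n}(e_{i+1}-e_i)\tilde e_i^\top$. Since $\tilde e_i\perp y^n$ for $i\ge n$ and $e_i\perp u^n$ for $i>n$, all answers are consistent with both
\[
B'=\frac\Lambda2\sum_{i=1}^N(e_{i+1}-e_i)\tilde e_i^\top
\qquad\text{and}\qquad
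B''=B'-\frac\Lambda2e_{N+1}\tilde e_N^\top .
\]
The method therefore returns the same point $\hat w=(\hat x,\hat y)$ on both instances.

\paragraph{The two instances.}
Write $y_0=x$ and $y_i=\tilde e_i^\top y$. Then
\[
Ax+B''y=\frac\Lambda2\sum_{i=1}^N(y_{i-1}-y_i)e_i,\qquad Ax+B'y=Ax+B''y+\frac\Lambda2y_Ne_{N+1}.
\]
Each of these maps is a difference of two maps of norm at most $\Lambda/2$, so $\|K\|\le\Lambda$.

For $B''$, a saddle point is given by $x^\star=s$, $y^\star=s\sum_i\tilde e_i$ and $u^\star=0$. Thus $|w^\star|=D_w$, $F^\star=0$, and $\Lag(\hat w,u^\star)-F^\star=\frac q2(\hat x-s)^2$.

For $B'$, let $w^\star=0$ and $u^\star=\frac{2qs}\Lambda\sum_{i=1}^{N+1}e_i$. Then $(B')^\top u^\star=0$ and $f_1'(0)+A^\top u^\star=0$, so this is a saddle point. Here $|u^\star|=D_u$, $F^\star=\frac q2s^2$, and $\Lag(\hat w,u^\star)-F^\star=\frac q2\hat x^2$.

The value $F(\hat w)$ is the same in both instances, so the two objective errors add up to at least $qs^2/2$. The two Lagrangian errors add up to at least $qs^2/4=\Lambda D_wD_u/(8(N+1))$. \qed

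\medskip
The zero norms in Theorem~\ref{thm:sigma} are not essential. Append to both instances a known scalar variable $x'$ with cost $-\Lambda\tau x'$ and constraint $\Lambda x'=\Lambda\tau$, where $\tau>0$. Its optimal value and its multiplier both equal $\tau$. The lower bound is unchanged, while $|w^\star||u^\star|$ is positive and tends to zero with $\tau$.

\section{Conclusion}\label{sec:conclusion}
With the oracle calls of ALiA, one can obtain primal-dual point convergence for \eqref{eq:problem} from convexity and the existence of a saddle point alone. The same iterates have optimal rates in objective value and feasibility under local Lipschitz or H\"older smoothness. The dependence of these rates on the ratio $\sigma$ is unavoidable for deterministic first-order methods.

One gap remains. For exponents $\nu<1/(m-3)$, and in particular for nondifferentiable $f_2,g_2$, we obtain point convergence together with the optimal rate only up to an arbitrarily slowly growing factor. We do not know whether this factor can be removed with the same oracle. We have also made no attempt to optimize the absolute constants, and we report no numerical experiments, so the practical performance of AnPD relative to ALiA remains to be tested.

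\end{document}
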